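\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ball}{\mathit{ball}}
\newcommand{\LP}{LP_{opt}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\etal}{\textit{et al}.}

\title{A Short Proof of Constant Factor Approximation for Uniform Hard Capacitated Knapsack Median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grover, Gupta, Khuller and Pancholi proved that the knapsack median problem with uniform hard capacities has a constant factor approximation if the budget may be exceeded by a factor $1+\epsilon$ and the capacities by a factor $2+\epsilon$. We give a short, elementary proof. The algorithm scales up the openings of the natural LP, clusters the facilities, and takes a systematic sample from each cluster in order of distance from its center. It has ratio $9+5/\epsilon$ and capacity violation $2$, and it needs no routing tree, meta-clusters, second LP or enumeration. A separate argument shows that, with more work, the budget can be respected exactly with an absolute constant ratio.

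\textbf{keywords:} Capacitated Knapsack Median, LP Rounding, Systematic Sampling
\end{abstract}

\section{Introduction}

An instance of the uniform hard capacitated knapsack median problem (CKnM) consists of a set $\F$ of facilities, a set $\C$ of clients with unit demands, a metric $c$ on $\F\cup\C$ (points may be co-located), opening costs $f_i\ge 0$, a budget $\B$ and an integer capacity $u$. A solution opens a set of facilities of total opening cost at most $\B$ and assigns every client to an open facility, with at most $u$ clients per facility. Its cost is the sum of the distances from the clients to their facilities. We assume that a solution exists and write $\OPT$ for the least cost. Our main purpose is a simple proof of the following result.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial time algorithm that, given an instance of CKnM and $\epsilon>0$, opens facilities of total opening cost at most $(1+\epsilon)\B$ and assigns at most $2u$ clients to each of them, at cost at most $(9+5/\epsilon)\OPT$.
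\end{theorem}

This contains the main theorem of Grover \etal~\cite[Theorem 1]{GGKP}, which has the same budget violation, capacity violation $2+\epsilon$, and a constant ratio for each fixed $\epsilon$. Their analysis yields ratio $O(1/\epsilon^2)$ in time $n^{O(1/\epsilon)}$. The whole proof of Theorem~\ref{thm:main} is in Section~\ref{sec:main}. Its only outside ingredients are linear programming and the integrality of minimum cost flows.

The argument of~\cite{GGKP} has one feature beyond its stated theorem: the budget violation can be reduced at the expense of running time rather than ratio. For completeness we show that the violation can be removed altogether, a question raised in the conclusion of~\cite{GGKP}. This second result is not used in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:exact}
There is a deterministic polynomial time algorithm for CKnM that opens facilities of total opening cost at most $\B$ and assigns at most $2u$ clients to each of them, at cost $O(1)\OPT$.
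\end{theorem}

\subsection{Motivation and Challenges}

Two difficulties shape the proof in~\cite{GGKP}. First, a cluster of facilities may have total LP opening slightly below $1$. It may then receive no facility, and its demand must travel to other clusters without overloading them. This is the purpose of the binary routing tree, the meta-clusters, and the case analysis of sparse and dense clusters. Second, opening cannot be moved to the best located facilities of a cluster, since these may be expensive. This is the purpose of the second LP and its iterative rounding. The permitted excess in the budget is used only at the end, for the last two fractional facilities.

\subsection{Related Work}

For uncapacitated $k$-median, Lin and Vitter~\cite{LV1,LV2} introduced filtering and obtained ratio $O(1/\epsilon)$ with $(1+\epsilon)k$ facilities. Shmoys, Tardos and Aardal~\cite{STA} applied filtering to facility location, including uniform capacities. For uncapacitated knapsack median, Krishnaswamy \etal~\cite{KKNSS} gave a constant ratio with a small budget violation, and Kumar~\cite{Kumar} removed the violation.

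For $k$-median with uniform capacities, Charikar \etal~\cite{CGTS} obtained a constant ratio with capacity violation $3$. Byrka \etal~\cite{BFRS} and Shanfei Li~\cite{Li} reduced the violation to $2+\epsilon$. Stronger relaxations give violation $1+\epsilon$~\cite{BRU,DL}, and Dai and Li~\cite{DaiLi} recently simplified that line of work. These theorems concern a bound on the number of facilities. For a knapsack constraint with capacities, we know of no earlier proof simpler than that of~\cite{GGKP}.

\subsection{Our techniques}

\textbf{High Level Ideas:} We spend the extra budget at the beginning. Once the openings are scaled by $1+\epsilon$, every cluster has opening at least $1$, so no demand has to leave its cluster. Within a cluster we sort the facilities by distance from the center and lay their openings end to end on a line. We then open the facilities hit by a randomly shifted copy of the integers. The random shift preserves the opening cost in expectation, the sorting bounds the service cost, and the unit spacing bounds the load by $2u$.

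The ingredients are classical, and our contribution is their combination. The scaling is Lin and Vitter's, and the clustering is that of Charikar \etal~\cite{CGTS}, also used in~\cite{GGKP}. For $k$-median, a cluster of opening at least $1$ is handled with capacity $2u$ in~\cite{CGTS,Li} by moving opening towards its center. We replace that step by Madow's systematic sampling~\cite{Madow}, which respects arbitrary opening costs. Cutting a sorted list into unit pieces is familiar from Shmoys and Tardos~\cite{ST}.

\section{Capacitated Knapsack Median Problem}\label{sec:main}

The natural relaxation, called $LP_1$, is
\begin{align*}
\text{minimize}\quad & \textstyle\sum_{i\in\F}\sum_{j\in\C} c(i,j)\,x_{ij}\\
\text{subject to}\quad & \textstyle\sum_{i\in\F} x_{ij}=1 && \forall j\in\C,\\
& \textstyle\sum_{j\in\C} x_{ij}\le u\,y_i && \forall i\in\F,\\
& \textstyle\sum_{i\in\F} f_i\,y_i\le \B,\\
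& 0\le x_{ij}\le y_i\le 1 && \forall i\in\F,\ j\in\C.
\end{align*}
Let $(x,y)$ be an optimal solution and let $C_j=\sum_i c(i,j)x_{ij}$, so that $\sum_j C_j=\LP\le\OPT$. For a vector $w$ indexed by $\F$ and a set $A\subseteq\F$, we write $w(A)=\sum_{i\in A}w_i$.

\subsection{Simplifying the problem instance}\label{sec:cluster}

\textbf{Scaling the openings:} Put $z_i=\min\{1,(1+\epsilon)y_i\}\ge y_i$. For a client $j$, let $R_j$ be the least radius for which $\ball(j)=\{i\in\F: c(i,j)\le R_j\}$ satisfies $z(\ball(j))\ge1$. Then
\begin{equation}\label{eq:markov}
R_j\le(1+1/\epsilon)\,C_j .
\end{equation}
Indeed, let $A$ be the set of facilities within distance $(1+1/\epsilon)C_j$ of $j$. Markov's inequality gives $y(A)\ge\sum_{i\in A}x_{ij}\ge1/(1+\epsilon)$. Either some $i\in A$ has $z_i=1$, or $z(A)=(1+\epsilon)y(A)$. In both cases $z(A)\ge1$.

\medskip\noindent
\textbf{Forming the clusters:} Scan the clients in non-decreasing order of $R_j$, and make $j$ a \emph{center} unless an earlier center lies within distance $2R_j$ of it. Give each facility to its nearest center, breaking ties by a fixed order of the centers. The facilities given to a center $v$ form its \emph{cluster} $\N_v$. For $i\in\N_v$, we call a facility $s$ a \emph{substitute} for $i$ if
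\[
c(s,v)\le\max\{c(i,v),\,R_v\}.
\]

\begin{lemma}\label{lem:cluster}
Let $v$ be a center, $i\in\N_v$ and $j\in\C$. Then
(i) $\ball(v)\subseteq\N_v$;
(ii) $c(i,v)\le c(i,j)+2R_j$ and $c(j,v)\le 2c(i,j)+2R_j$;
(iii) every substitute $s$ for $i$ satisfies $c(s,j)\le4c(i,j)+5R_j$.
\end{lemma}

\begin{proof}
(i) Any other center $v'$ has $c(v,v')>2\max\{R_v,R_{v'}\}$, so every facility of $\ball(v)$ is strictly nearer to $v$ than to $v'$.

(ii) Some center lies within $2R_j$ of $j$, and $v$ is at least as near to $i$ as that center. This gives the first bound, and the triangle inequality gives the second.

(iii) All of $\ball(j)$ lies within $c(j,v)+R_j$ of $v$, so $R_v\le c(j,v)+R_j$. By (ii), both $c(i,v)$ and $R_v$ are at most $2c(i,j)+3R_j$, and hence so is $c(s,v)$. Now add the bound on $c(j,v)$.
\end{proof}

\subsection{Obtaining an integrally open solution}

\begin{lemma}\label{lem:sample}
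For each center $v$ we can find, in polynomial time, a set $S_v\subseteq\N_v$ and a map $\sigma:\N_v\to S_v$ such that
(i) $f(S_v)\le\sum_{i\in\N_v}f_iz_i$;
(ii) $\sigma(i)$ is a substitute for $i$, for every $i\in\N_v$;
(iii) $z(\sigma^{-1}(s))<2$ for every $s\in S_v$.
\end{lemma}

\begin{proof}
List $\N_v$ in non-decreasing order of distance from $v$. In this order, give the facilities consecutive intervals $[a_i,a_i+z_i)$ of the real line, starting at $0$. For a shift $\theta\in[0,1)$, call the points of $\theta+\mathbb{Z}$ \emph{marks}, and let $S_v$ consist of the facilities whose intervals contain a mark.

Since $z_i\le1$, the interval of $i$ contains at most one mark, and for uniformly random $\theta$ it contains one with probability $z_i$. Hence some $\theta$ satisfies (i). The set $S_v$ changes only when $\theta$ reaches the fractional part of an endpoint, so we find such a $\theta$ by trying these at most $|\N_v|+1$ values.

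By Lemma~\ref{lem:cluster}(i), $\ball(v)$ is an initial segment of the list. Its intervals cover $[0,1)$, so $S_v$ is non-empty and its first member lies in $\ball(v)$. Let $\sigma(i)$ be the last member of $S_v$ at or before $i$ in the list, or the first member of $S_v$ if there is none. Then $c(\sigma(i),v)$ is at most $c(i,v)$ in the former case and at most $R_v$ in the latter. This proves (ii).

The facilities of $\sigma^{-1}(s)$ are consecutive in the list, and $s$ is the only member of $S_v$ among them. Their intervals therefore form one half-open interval containing exactly one mark. Such an interval has length less than $2$, which proves (iii).
\end{proof}

\subsection{2-factor Capacity Violation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Open $S=\bigcup_vS_v$. The clusters partition $\F$, so
\[
f(S)\le\sum_if_iz_i\le(1+\epsilon)\B .
\]
For every $i$ and $j$, send the fraction $x_{ij}$ of client $j$ to $\sigma(i)$. A facility $s\in S$ receives
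\[
\sum_{i\in\sigma^{-1}(s)}\sum_jx_{ij}\le u\,y(\sigma^{-1}(s))\le u\,z(\sigma^{-1}(s))<2u .
\]
By Lemma~\ref{lem:cluster}(iii) and~\eqref{eq:markov}, this fractional assignment costs at most
\[
\sum_{i,j}x_{ij}\bigl(4c(i,j)+5R_j\bigr)=4\LP+5\sum_jR_j\le(9+5/\epsilon)\LP .
\]
As $2u$ is an integer, a minimum cost flow from $\C$ to $S$ with capacity $2u$ at each facility gives an integral assignment of no greater cost.
\end{proof}

\section{Removing the Budget Violation}\label{sec:exact}

We now prove the supplementary Theorem~\ref{thm:exact}. Without scaling, \eqref{eq:markov} is unavailable: a client may lie next to a group of facilities of total opening just below $1$ and far from all others. We keep each such group together and charge a penalty for leaving it closed. The penalty LP and its extreme point argument follow~\cite{KKNSS,GGKP}. The groups resemble the balls around ``dangerous'' clients in Hajiaghayi \etal~\cite{HHLLS}, and the strengthening of $LP_1$ is Kumar's idea~\cite{Kumar}. We do not optimize constants.

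\subsection{Strengthening the LP and grouping the facilities}

Let $g(i,j)=\sum_{k\in\C}\max\{0,c(i,j)-c(j,k)\}$. If $i$ is the open facility nearest to $j$ in an optimal solution, then each client $k$ pays at least $c(i,j)-c(j,k)$, so $g(i,j)\le\OPT$. Let $G$ be the largest value of $g$ not exceeding $\OPT$. We add to $LP_1$ the valid constraints
\[
y(\{i:g(i,j)\le G\})\ge1\qquad\forall j\in\C .
\]
The algorithm tries every value of $g$ for which this LP is feasible and returns the cheapest result. The budget and capacity bounds below hold for every trial, and we bound the cost for the correct one.

From now on $x$, $y$, $C_j$ and $\LP\le\OPT$ refer to the strengthened LP. Let $r_j$ be the least radius around $j$ containing $y$-opening at least $1$. As before, $r_k\le r_j+c(j,k)$. Some facility with $g(i,j)\le G$ has $c(i,j)\ge r_j$, so
\begin{equation}\label{eq:kumar}
\sum_{k\in\C}\max\{0,r_j-c(j,k)\}\le\OPT\qquad\forall j\in\C .
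\end{equation}

Run Section~\ref{sec:cluster} with $\epsilon=1$ to obtain centers $v$ and clusters $\N_v$. Put $\Delta_{ij}=c(i,j)+C_j$, so that $\sum_{i,j}x_{ij}\Delta_{ij}=2\LP$. By~\eqref{eq:markov} and Lemma~\ref{lem:cluster}(ii),
\begin{equation}\label{eq:delta}
c(i,v)\le4\Delta_{ij}\quad\text{and}\quad c(j,v)\le4\Delta_{ij}\qquad\forall i\in\N_v,\ j\in\C .
\end{equation}
The \emph{core} of $v$ is $T_v=\{i\in\F:c(i,v)<r_v/3\}$. Note that $y(T_v)<1$.

\begin{lemma}\label{lem:core}
$T_v\subseteq\N_v$. In particular, the cores are disjoint.
\end{lemma}

\begin{proof}
Let $v'$ be another center. The sets $\ball(v)$ and $\ball(v')$ are disjoint, have radii less than $c(v,v')/2$, and each has $y$-opening at least $1/2$. Hence $r_v\le\frac32c(v,v')$, and every $i\in T_v$ has $c(i,v)<c(v,v')/2<c(i,v')$.
\end{proof}

Move the facilities of each core $T_v$ to the point $v$, and let $c'$ be the resulting metric. Run Section~\ref{sec:cluster} again, now in the metric $c'$ and with $z=y$. Denote the new radii by $R'_j$. Lemma~\ref{lem:cluster} still applies, since its proof does not use~\eqref{eq:markov}. Each core lies within one new cluster. List each new cluster by non-decreasing $c'$-distance from its center, keeping every core consecutive.

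A \emph{prefix} is an initial segment $P$ of one of these lists that splits no core and has $y(P)\ge1$. Let $P(i)$ be the shortest prefix containing $i$. The ball of a new center is a prefix, so every member of $P(i)$ is a substitute for $i$ in the new clustering.

\begin{lemma}\label{lem:prefix}
If $i\in\N_v$, $s\in P(i)$ and $j\in\C$, then $c(s,j)\le80\Delta_{ij}+14r_v$.
\end{lemma}

\begin{proof}
A facility $h$ of a core $T_{v'}$ moves by less than $r_{v'}/3\le(r_j+c'(h,j))/3$. Hence
\[
|c(h,j)-c'(h,j)|\le(r_j+c'(h,j))/3\qquad\forall h\in\F .
\]
In particular $c(h,j)\le r_j$ implies $c'(h,j)\le2r_j$, so $R'_j\le2r_j$. Lemma~\ref{lem:cluster}(iii) gives $c'(s,j)\le4c'(i,j)+10r_j$, and therefore
\[
c(s,j)\le(4c'(s,j)+r_j)/3\le6c'(i,j)+14r_j .
\]
By Lemma~\ref{lem:core}, $c'(i,j)$ equals $c(i,j)$ or $c(v,j)$. So~\eqref{eq:delta} gives $c'(i,j)\le4\Delta_{ij}$ and $r_j\le r_v+4\Delta_{ij}$.
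\end{proof}

\subsection{Opening the facilities and assigning the demands}

Let $l_i=\sum_jx_{ij}$ be the \emph{load} of $i$, and define
\[
\phi_v(w)=\sum_{i\in T_v}c(i,v)\,w_i+\frac{r_v}{3}\bigl(1-w(T_v)\bigr).
\]
This function is non-increasing in every coordinate. Let $LP_2$ minimize $\Phi(w)=\sum_vl(T_v)\phi_v(w)$ over $w\in[0,1]^{\F}$, subject to $\sum_if_iw_i\le\B$ and
\[
w(T_v)\le1\ \text{ for every core},\qquad w(P)\ge\lfloor y(P)\rfloor\ \text{ for every prefix}.
\]

\begin{lemma}\label{lem:round}
An integral feasible solution $\hat w$ to $LP_2$ with $\Phi(\hat w)\le13\OPT$ can be found in polynomial time.
\end{lemma}

\begin{proof}
The vector $y$ is feasible. For any client $j$ we have $y\ge(x_{hj})_{h\in\F}$, so
\[
\phi_v(y)\le\sum_hx_{hj}\min\{c(h,v),r_v/3\}\le C_j+c(j,v).
\]
This is at most $5\Delta_{ij}$ for every $i\in T_v$. Multiplying by $x_{ij}$ and summing gives $\Phi(y)\le10\LP$.

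Let $w$ be an optimal extreme point, and let $m$ be the number of its fractional coordinates. The cores and prefixes form a laminar family. Call a member $A$ \emph{tight} if $w(A)$ is an integer. Group the fractional facilities that lie in tight sets by the smallest tight set containing them. Each group has an integer sum and hence at least two members, so there are at most $m/2$ groups. A small change of the fractional coordinates that preserves the group sums and $\sum_if_iw_i$ is feasible in both directions. Hence $m$ is at most the number of groups plus one. Thus $m\le2$, and if $m=2$ the two fractional coordinates form a group and sum to $1$.

If $m=1$, close the fractional facility. If $m=2$, open the one with smaller $f_i$ and close the other. Call the result $\hat w$. The opening cost does not increase. The opening of any set changes by less than $1$, so the core and prefix constraints, whose bounds are integers, still hold. At most one coordinate decreases, so $\Phi$ grows by at most $l(T_v)r_v/3$ for a single $v$. By~\eqref{eq:kumar} and~\eqref{eq:delta},
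\[
l(T_v)\,r_v\le\sum_j\max\{0,r_v-c(j,v)\}+\sum_{i\in T_v}\sum_jx_{ij}\,c(j,v)\le\OPT+8\LP .
\]
Hence $\Phi(\hat w)\le10\OPT+3\OPT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Open the facilities with $\hat w_i=1$, each with capacity $2u$. First, each core containing an open facility sends its load, which is less than $u$, to that facility. Then take the facilities $i$ outside these cores in list order, and spread $l_i$ over the unused capacity in $P=P(i)$. This is always possible. All load placed in $P$ so far originates in $P$, and the total load of $P$ is at most
\[
u\,y(P)\le2u\lfloor y(P)\rfloor\le2u\,\hat w(P),
\]
where we used $y(P)\ge1$.

Let the fraction $x_{ij}$ of client $j$ follow the load of $i$ proportionally, and let $i\in\N_v$. There are three cases for its distance from $j$.
\begin{enumerate}
\item If $i\notin T_v$, then $r_v\le3c(i,v)\le12\Delta_{ij}$, and Lemma~\ref{lem:prefix} bounds the distance by $248\Delta_{ij}$.
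\item If $i\in T_v$ and $T_v$ has no open facility, then $r_v=3\phi_v(\hat w)$, and Lemma~\ref{lem:prefix} bounds it by $80\Delta_{ij}+42\phi_v(\hat w)$.
\item If $i\in T_v$ and $s\in T_v$ is open, then $c(s,v)=\phi_v(\hat w)$, and the distance is at most $4\Delta_{ij}+\phi_v(\hat w)$.
\end{enumerate}
The total cost is at most $496\LP+42\Phi(\hat w)=O(1)\OPT$. A minimum cost flow again makes the assignment integral.
\end{proof}

\section{Conclusion}

Using the slack in the budget before clustering reduces the theorem of Grover \etal\ to a sampling step on a line, and improves the ratio to $9+5/\epsilon$ and the capacity violation to $2$. A second clustering and a penalty LP remove the budget violation. Both arguments use uniformity to turn a bound on opening into a bound on load. We leave open whether a similarly short argument handles non-uniform capacities, or gives capacity violation $1+\epsilon$ from a stronger relaxation.

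\end{document}
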